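# HEEGAARD SPLITTINGS OF SOLVMANIFOLDS VIA A VERTICAL ANNULUS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We give a short proof of Cooper and Scharlemann's classification of the irreducible Heegaard splittings of a torus bundle with Anosov monodromy. A one-parameter argument with a single annulus replaces the Rubinstein–Scharlemann graphic, and elementary arithmetic replaces the geometry of the modular orbifold. One clause of the original statement needs correction: when the trace is $-3$, the two splittings have the same hyperelliptic involution. They are nevertheless not isotopic.

## 1. INTRODUCTION

Every closed orientable 3-manifold has Heegaard splittings, but for few manifolds can they all be listed. Among these are the 3-sphere [W1], the 3-torus [BO] and the *solvmanifolds*, by which we mean the torus bundles over the circle whose monodromy $L\in SL(2,\mathbb Z)$ has trace $m$ with $|m|\ge 3$.

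The list for solvmanifolds is due to Cooper and Scharlemann [CS]. It depends on whether $L$ is conjugate in $GL(2,\mathbb Z)$ to

$$L_m=\begin{pmatrix} m&-1\\ 1&0\end{pmatrix},$$

as it always is when $|m|=3$. If it is not, there is just one irreducible splitting up to isotopy, and this is weakly reducible of genus three. If it is, every irreducible splitting is strongly irreducible of genus two; there is one isotopy class when $|m|\ge4$ and there are two when $|m|=3$. When $m=3$ the two hyperelliptic involutions commute and their product is the central involution. We prove all of this in Theorems 4.4, 5.3 and 6.2.

In [CS, Theorem 6.2] the statement about involutions is made for $m=-3$ as well, and is used to distinguish the two splittings. For that trace it is false: we show that the two involutions can be taken to be equal. The count of splittings is still correct, since we distinguish them in another way.

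The main step in [CS] compares a sweep-out with the fibration, using the two-parameter graphic of [RS], and analyzes a vertex of that graphic. Later work on graph manifolds [S2] and surface bundles [J] relies on the same technique. We need no graphic. Cut the manifold along a fiber that meets the splitting surface in essential curves. Since $L$ moves their slope, some vertical annulus misses these curves at the bottom and crosses them at the top. However this annulus is isotoped, it meets the surface in inessential arcs. This forces a pair of disjoint boundary compressions, one on each side, and that pair determines the splitting. The isotopy classification then reduces to the equation $x^2+mxy+y^2=\pm1$.

Several ingredients are borrowed. The examples, the involution in Section 6 and the treatment of weakly reducible splittings come from [CS]. According to [CS], the criterion for genus two and uniqueness up to homeomorphism go back to Takahashi–Ochiai and Sakuma. Lemma 4.2 is a standard kind of argument; compare [B, Lemma 4.9] and [S2, §3]. The effect on slopes of disjoint boundary compressions was studied by Bachman, Schleimer and Sedgwick [BSS]; see also [BDS, §3] and [Li, Lemma 3.9]. Nielsen's commutator is a familiar invariant of genus two splittings [Mo, §4.1], and our arithmetic is the classical reduction of binary quadratic forms. What appears to be new is the use of the annulus to produce the boundary compressions, together with the correction for trace $-3$.

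## 2. BACKGROUND ON HEEGAARD SPLITTINGS

A Heegaard splitting $M=A\cup_S B$ divides $M$ into two compression bodies, which are handlebodies if $M$ is closed. A *meridian disk* of $A$ or $B$ is a properly embedded disk whose boundary is essential in $S$. The splitting is *reducible*, *weakly reducible* or *stabilized* if there are meridian disks of $A$ and of $B$ whose boundaries respectively coincide, are disjoint, or cross exactly once. It is *strongly irreducible* if it is not weakly reducible. In a closed irreducible manifold, a splitting of genus at least two is reducible exactly when it is stabilized [W1]. In particular a splitting of least genus is irreducible.

Suppose that a closed surface divides $M$ into parts $A'$ and $B'$, and that each component of each part has a splitting in which one compression body contains the whole boundary. That compression body is a collar of the boundary with tubes attached. Shrink the collars, keeping the feet of the tubes disjoint, and transfer every tube to the opposite part. The resulting splitting of $M$ is the *amalgamation* of the given ones. Its isotopy class depends only on theirs, and it is stabilized if one of them is; see [S1] and [La, Proposition 3.1].

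Let $T=\mathbb R^2/\mathbb Z^2$. As in [CS], the weakly reducible case rests on the next two theorems. They are used nowhere else.

**Theorem 2.1** ([CG, Theorem 3.1 and its proof]). *An irreducible, weakly reducible splitting of a closed orientable 3-manifold is an amalgamation, as above, along a nonempty incompressible surface with no sphere components.*

**Theorem 2.2** ([BO], [ST]). *Suppose that one compression body of an unstabilized splitting of $T\times I$ contains both boundary tori. Then it is isotopic to a regular neighborhood of the union of these tori and a vertical arc.*

We also use the standard facts about $T\times I$ in [W2, §3]. An incompressible annulus is either boundary parallel or spanning. Disjoint spanning annuli are vertical in some product structure. Any two product structures have the same level tori, up to an isotopy fixing the boundary.

## 3. THE EXAMPLES

From now on $L\in SL(2,\mathbb Z)$ has trace $m$ with $|m|\ge3$, and

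$$M=(T\times\mathbb R)/\big((x,t)\sim(Lx,t+1)\big).$$

Write $F_t$ for the fiber that is the image of $T\times\{t\}$, and $\lambda$ for the circle that is the image of $\{0\}\times\mathbb R$. The manifold $M$ is irreducible, and its closed orientable incompressible surfaces are isotopic to unions of fibers [H, §2.2]. As $\pi_1M$ is not cyclic, every splitting has genus at least two.

A *slope* is a primitive vector $c\in\mathbb Z^2$, taken up to sign. We use the same letter for the straight circle through $0$ in $T$ with that direction. The intersection number of two slopes is $c\cdot c'=|\det(c,c')|$. Since its eigenvalues are irrational, $L$ fixes no slope.

Call $c$ *unimodular* if $c\cdot Lc=1$. In that case $(Lc,-c)$ is a basis of $\mathbb Z^2$, in which $L$ has matrix $L_m$ because $L^2=mL-I$. Conversely, $(0,1)$ is unimodular for $L_m$. So *$L$ is conjugate to $L_m$ exactly when there is a unimodular slope.*

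For unimodular $c$, let $A_c$ be a regular neighborhood of the figure eight $\lambda\cup(c\times\{0\})$, and put $S_c=\partial A_c$.

**Lemma 3.1.** *$S_c$ is a Heegaard surface of genus two.*

**Proof:** Remove a neighborhood of $\lambda$ and cut along $F_0$ to get $P\times I$, where $P$ is a punctured torus. The exterior of $A_c$ is recovered by gluing the annulus in $P\times\{0\}$ complementary to $c$ to the annulus in $P\times\{1\}$ complementary to $Lc$.

The disjoint disks $(c\cap P)\times I$ and $(Lc\cap P)\times I$ cut $P\times I$ into a ball. The first crosses the upper annulus in one spanning arc and misses the lower one; the second does the reverse. Isotope the gluing map so that these arcs match. The two disks then join into one, which cuts the exterior of $A_c$ into a solid torus. So the exterior is a handlebody. □

For $k\ge1$, take $2k$ fibers, and join each consecutive pair by a vertical tube through the layer between them. Call the resulting surface $\Sigma_k$. It has genus $2k+1$, and is the amalgamation of $2k$ copies of the splitting in Theorem 2.2. Its isotopy class therefore does not depend on where the fibers and tubes are placed. Meridians of tubes in adjacent layers show that it is weakly reducible.

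**Lemma 3.2.** *$\Sigma_k$ is stabilized if $k\ge2$, and also if $k=1$ and there is a unimodular slope.*

**Proof:** We first find vertical annuli in two adjacent layers that meet in exactly one point. If $k\ge2$, the layers share only one fiber, and any two slopes with intersection number one will do. If $k=1$ and $c$ is unimodular, take $c\times[0,\frac12]$ and a translate of $Lc\times[\frac12,1]$. These meet once in $F_{1/2}$, and are disjoint in $F_0=F_1$.

Run the tube of each of the two layers along a vertical arc of its annulus, away from the other annulus. Keep any remaining tubes away from both. The tubes cut the annuli into disks on opposite sides of $\Sigma_k$ whose boundaries cross once. □

## 4. SPLITTINGS OF SOLVMANIFOLDS

**Proposition 4.1.** *If $M$ has an irreducible, weakly reducible splitting, then it is isotopic to $\Sigma_1$ and there is no unimodular slope.*

**Proof:** By Theorem 2.1 the splitting is an amalgamation along a union of fibers. Their number is even, since the layers lie alternately in $A'$ and $B'$. The splitting of each layer is unstabilized, so by Theorem 2.2 the amalgamation is some $\Sigma_k$. Now apply Lemma 3.2. □

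For the strongly irreducible case we need one lemma, which will be used twice. Let $M=A\cup_SB$, and let $N$ be either $M$ itself or $M$ cut open along a fiber that meets $S$ transversally in essential curves. In the second case these curves divide $\partial N$ into annuli, lying alternately in $A$ and $B$.

A *half-disk* of $A$ is a disk properly embedded in $A\cap N$ whose boundary consists of an arc in $S$ and a spanning arc of one of these annuli. An *$A$-disk* is either a half-disk of $A$ or a meridian disk of $A$ in the interior of $N$. Its *rim* is its intersection with $S$. Define $B$-disks in the same way.

**Lemma 4.2.** *Suppose that the interior of $N$ contains a meridian disk of $A$ and one of $B$. Let $X\subset N$ be a connected, two-sided, properly embedded surface, each of whose boundary circles either misses $S$ or crosses the annuli of $\partial N$ in spanning arcs. Then one of the following holds.*

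1. *There are an $A$-disk and a $B$-disk that are disjoint. Any half-disk among them meets $\partial N$ in a component on which $\partial X$ meets $S$.*
2. *After an isotopy of $X$ rel boundary, $X$ is transverse to $S$, no arc of $X\cap S$ cuts a disk from $X$, and every circle of $X\cap S$ that bounds a disk in $X$ is inessential in $S$.*

**Proof:** Suppose that (2) fails. Give a transverse position of $X$ the label $A$ if some component of $X\cap S$ is the rim of an $A$-disk, and likewise for $B$.

Every transverse position has a label. To see this, take an innermost circle among those that bound disks in $X$ and are essential in $S$. If there is none, take an outermost arc that cuts a disk from $X$. Either way we get a disk $\Delta\subset X$ whose interior meets $S$ only in circles inessential in $S$. The disks that these circles bound in $S$ contain no essential curve, so they miss $\partial N$ and $\partial\Delta$. The usual innermost disk exchanges therefore turn $\Delta$ into an $A$-disk or a $B$-disk with the same boundary.

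An isotopy supported in the interior of $N$ carries a small disk of $X$ onto any given disk in that interior. So $X$ has a position labelled $A$ and a position labelled $B$. Join them by a generic isotopy rel boundary. This is transverse to $S$ except at finitely many times, at each of which there is one nondegenerate tangency. Between these times the labels are constant.

Hence either some position has both labels, or the two labels occur just before and just after one tangency. In the latter case the two intersection patterns are isotopic in $S\cap N$ to those of the two push-offs of the tangent position, and these push-offs are disjoint. In both cases we obtain an $A$-disk and a $B$-disk with disjoint rims, using a parallel copy if the rims coincide. The disks lie on opposite sides of $S$, so they are disjoint, and (1) holds. □

**Proposition 4.3.** *If $M=A\cup_SB$ is strongly irreducible, then there is a unimodular slope $c$ such that each of $A$ and $B$ is isotopic to $A_c$.*

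**Proof:** *Step 1: choosing a fiber.* Apply Lemma 4.2 with $N=M$ and $X$ a fiber. Strong irreducibility excludes (1). Since the fiber is incompressible, (2) says that each curve of intersection is essential in both surfaces or in neither. Those of the second kind can be removed by an isotopy, because $M$ is irreducible.

Among all tori isotopic to a fiber and meeting $S$ transversally in essential curves only, choose $F$ with the fewest curves. There is at least one curve, since a handlebody contains no incompressible torus. After an ambient isotopy, $F=F_0$ and the curves are straight, of slope $c$ say.

Cut along $F$ to get $N=T\times[0,1]$. The surface $S$ has slope $c$ on the bottom of $N$ and slope $Lc$ on the top. No component of $S\cap N$ is an annulus with both ends on the same boundary torus: it would be boundary parallel, and pushing $F$ across it would remove curves.

*Step 2: meridian disks in $N$.* Let $\delta$ be a half-disk, say of $A$, meeting the annulus $R\subset\partial N$. The frontier of a small regular neighborhood of $\delta\cup R$ in $A\cap N$ is a disk $\hat\delta$ in the interior of $N$. Its boundary cobounds a pair of pants in $S\cap N$ with $\partial R$. If $\partial\hat\delta$ bounded a disk in $S$, that disk would miss $F$, and would cap off the pants to an annulus excluded in Step 1. So $\hat\delta$ is a meridian disk.

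Now choose a meridian disk $D$ of $A$ that meets $F$ in as few components as possible. The annuli $F\cap A$ are incompressible, so by the usual surgery on $D$ the intersection consists of spanning arcs of these annuli. Either $D$ misses $F$, or an outermost arc in $D$ cuts off a half-disk $\delta$. Thus $D$ or $\hat\delta$ is a meridian disk of $A$ in the interior of $N$. The same argument applies to $B$.

*Step 3: the vertical annulus.* Let $V$ be a translate of $c\times[0,1]$ whose bottom circle misses $S$. Since the slopes $c$ and $Lc$ differ, its top circle crosses the annuli of $\partial N$ in spanning arcs. After any isotopy rel boundary, $V\cap S$ therefore contains an arc with both ends on the top, and this arc cuts a disk from $V$. So conclusion (2) of Lemma 4.2 is impossible for $X=V$, and we obtain a disjoint $A$-disk $\delta_A$ and $B$-disk $\delta_B$.

They are not both meridian disks, by strong irreducibility. Nor can one be a meridian disk and the other a half-disk $\delta$, since the meridian disk would then miss $\hat\delta$. So both are half-disks. They meet the top of $N$, in annuli $R_A$ and $R_B$.

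*Step 4: pushing across the half-disks.* Let $W\cong T\times I$ be a regular neighborhood in $N$ of the union of the top, $\delta_A$ and $\delta_B$. We may assume that it contains $\hat\delta_A$ and $\hat\delta_B$. Its lower boundary $F'$ is obtained by pushing the top across both half-disks. The first push transfers a band across $R_A$ from $A$ to $B$, and the second transfers a band across $R_B$ from $B$ to $A$.

If $R_A$ and $R_B$ are disjoint, then so are $\hat\delta_A$ and $\hat\delta_B$, contrary to strong irreducibility. If they share exactly one boundary curve, the two bands merge three parallel curves into one essential curve, contrary to the choice of $F$.

Hence they share both boundary curves, and $F=R_A\cup R_B$. The first push turns $R_A$ into a disk $E$. The second adds to $E$ a band crossing $R_B$ once. So $F'\cap A$ is an annulus, whose slope $c'$ satisfies $c'\cdot Lc=1$.

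*Step 5: the rest of $N$.* Let $N'\cong T\times I$ be the closure of $N-W$. The boundary curves of $S\cap N'$ are essential in $S$. A compressing disk for $S\cap N'$ would therefore be a meridian disk of $A$ or $B$ disjoint from both $\hat\delta_A$ and $\hat\delta_B$, which is impossible.

By the loop theorem, each component of $S\cap N'$ has abelian fundamental group. It also has nonempty essential boundary, so it is an annulus. None is boundary parallel, for then $F$ or $F'$ could be isotoped off $S$. So $S\cap N'$ consists of two spanning annuli. It follows that $c'=c$, and that $c$ is unimodular.

*Step 6: recognizing $A$.* Choose a product structure on $N$ in which these two annuli are vertical, and in which the levels of $W$ record first the push across $\delta_A$ and then the push across $\delta_B$. Going down from the top, the cross-section of $A$ is first $R_A$, then the disk $E$, and then an annulus that persists to the bottom, where it is glued to $R_A$.

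Thus $A$ consists of a solid torus around the core of $R_A$ and a 1-handle $E\times(\text{interval})$. In other words, $A$ is a regular neighborhood of that core together with an arc that runs from the bottom of $N$ to the top, transverse to the levels.

After an isotopy we may assume that the levels are the standard ones, that the core is $c\times\{0\}$, and that the arc begins and ends at $0\in T$. The arc is then the graph of a loop in $T$, so it can be straightened to $t\mapsto(tw,t)$ for some $w\in\mathbb Z^2$.

Sliding the lower end of the arc around $c\times\{0\}$ changes $w$ by $\pm c$. Sliding the upper end around the same circle, seen as $Lc\times\{1\}$, changes $w$ by $\pm Lc$. Slides preserve the isotopy class of the regular neighborhood. Since $c$ and $Lc$ generate $\mathbb Z^2$, we can reach $w=0$. So $A$ is isotopic to $A_c$. Making the two pushes in the opposite order shows the same for $B$. □

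**Theorem 4.4.** *If $L$ is not conjugate to $L_m$, then $M$ has exactly one irreducible splitting up to isotopy, the weakly reducible genus three splitting $\Sigma_1$. If $L$ is conjugate to $L_m$, then every irreducible splitting is strongly irreducible of genus two, and up to isotopy these splittings are precisely the $S_c$ with $c$ unimodular.*

**Proof:** A splitting of least genus is irreducible, so irreducible splittings exist. In the first case there is no unimodular slope. By Proposition 4.3 no splitting is strongly irreducible, and Proposition 4.1 applies.

In the second case Proposition 4.1 shows that every irreducible splitting is strongly irreducible, so it is some $S_c$ by Proposition 4.3. Conversely, each $S_c$ is a splitting of least genus by Lemma 3.1, and so is irreducible. □

## 5. ISOTOPY CLASSES IN GENUS TWO

**Lemma 5.1.** *Let $c$ and $d$ be unimodular. Then $S_c$ and $S_d$ are isotopic if and only if $d=\pm L^kc$ for some integer $k$.*

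**Proof:** The flow $(x,t)\mapsto(x,t+s)$ preserves $\lambda$, and at time $s=-k$ it carries $c\times\{0\}$ to $L^kc\times\{0\}$. This proves sufficiency.

Suppose that $S_c$ is isotopic to $S_d$. By Theorem 4.4 and Proposition 4.3, the two handlebodies bounded by $S_d$ are isotopic to each other. So $A_c$ is isotopic to $A_d$.

Write $\pi_1M=\mathbb Z^2\rtimes\langle\tau\rangle$, where $\tau$ is represented by $\lambda$ and acts on $\mathbb Z^2$ as $L$. The free group $\pi_1A_c$ has basis $\tau,c$, whose commutator maps to $(L-I)c\in\mathbb Z^2$. By Nielsen's theorem [MKS, Theorem 3.9], the commutators of any two bases of a free group of rank two agree up to conjugation and inversion. Hence $(L-I)d$ is conjugate in $\pi_1M$ to $\pm(L-I)c$, that is,

$$(L-I)d=\pm L^k(L-I)c$$

for some $k$. Since $L-I$ is injective and commutes with $L$, we get $d=\pm L^kc$. □

It remains to count the $L$-orbits of unimodular slopes. Put $q(v)=\det(v,Lv)$. This quadratic form is invariant under $\pm L$, and the unimodular slopes are the solutions of $q=\pm1$.

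**Lemma 5.2.** *Let $c$ be unimodular. If $|m|\ge4$, every unimodular slope is in the orbit of $c$. If $m=3\epsilon$ with $\epsilon=\pm1$, there are exactly two orbits, those of $c$ and of $d=Lc-\epsilon c$.*

**Proof:** Replacing $L$ by $-L$ does not change its action on slopes, so assume $m\ge3$. For $v=xc+yLc$, the coefficients of $Lc$ in $L^{-1}v$, $v$ and $Lv$ are $-x$, $y$ and $x+my$. Also

$$q(v)=(x^2+mxy+y^2)\,q(c).$$

In a given orbit of unimodular slopes, choose $v$ with $|y|$ least, and choose its sign so that $y\ge0$. If $y=0$, then $v=\pm c$. Otherwise

$$x(x+my)=-y^2\pm1,\qquad |x|\ge y,\qquad |x+my|\ge y.$$

The product has absolute value at least $y^2$, so it equals $-(y^2+1)$. As $y^2+1<(y+1)^2$, one factor has absolute value $y$. Thus $y$ divides $y^2+1$, so $y=1$ and $x(x+m)=-2$. This forces $m=3$ and $x\in\{-1,-2\}$, which gives $v=d$ or $v=L^{-1}d$.

Finally, when $m=3$ we have $q(d)=-q(c)$. So $d$ is unimodular and is not in the orbit of $c$. □

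Theorem 4.4 and the two lemmas now give uniqueness.

**Theorem 5.3.** *If $|m|\ge4$, then $M$ has exactly one irreducible Heegaard splitting up to isotopy.* □

## 6. THE TRACES $3$ AND $-3$

**Lemma 6.1.** *If $|m|=3$, then $L$ is conjugate to $L_m$.*

**Proof:** The integral form $q$ has discriminant $m^2-4=5$, so it vanishes at no nonzero integer vector. Extend a primitive vector minimizing $|q|$ to a basis, and add a suitable multiple of it to the second basis vector. Then $q=\alpha x^2+\beta xy+\gamma y^2$ with $|\beta|\le|\alpha|\le|\gamma|$. Hence $5=|\beta^2-4\alpha\gamma|\ge3\alpha^2$, so $|\alpha|=1$ and the first basis vector is unimodular. □

The *central involution* of $M$ is $\iota(x,t)=(-x,t)$. A *hyperelliptic involution* of a genus two splitting is an orientation preserving involution of $M$ that preserves each handlebody and has six fixed points on the splitting surface. Its restriction to that surface is unique up to isotopy, and the surface carries $\pi_1M$. So the outer automorphism of $\pi_1M$ that it induces depends only on the isotopy class of the splitting.

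**Theorem 6.2.** *If $|m|=3$, then $M$ has exactly two irreducible splittings up to isotopy, both strongly irreducible of genus two. They can be positioned so that their hyperelliptic involutions commute and have product $\iota$ if $m=3$, and so that these involutions are equal if $m=-3$. When $m=-3$, no positioning makes the product isotopic to $\iota$.*

**Proof:** The first assertion follows from Theorem 4.4 and Lemmas 5.1, 5.2 and 6.1. For the rest, write $m=3\epsilon$ and take $L=L_m$. The two orbits of unimodular slopes are represented by $c=(0,1)$ and $d=(1,\epsilon)$. After moving the second splitting by the flow, we may use the spines

$$\Gamma_c=\lambda\cup(c\times\{0\}),\qquad \Gamma_d=\lambda\cup(d\times\{\tfrac12\}).$$

Suppose that an orientation preserving involution of $M$ reflects both circles of such a spine. It then fixes exactly three points of the spine, and so fixes three arcs in an invariant regular neighborhood. It is therefore a hyperelliptic involution of the corresponding splitting.

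Let $\sigma$ interchange the two coordinates of $T$. Since $\sigma L\sigma=L^{-1}$, the formula

$$h(x,t)=(\sigma x,1-t)$$

defines an orientation preserving involution of $M$, which commutes with $\iota$. Both $h$ and $\iota h$ reflect $\lambda$. On $F_0$ the map $h$ acts as $L^{-1}\sigma$, and $L^{-1}\sigma c=-c$. So $h$ is a hyperelliptic involution for $\Gamma_c$.

On $F_{1/2}$ the map $h$ acts as $\sigma$, and $\sigma d=\epsilon d$. If $m=3$, then $\iota h$ reflects $d\times\{\frac12\}$, so it is a hyperelliptic involution for $\Gamma_d$. It commutes with $h$, and their product is $\iota$.

If $m=-3$, then $h$ itself reflects $d\times\{\frac12\}$, so it serves for both splittings. In any other positioning, the product of the two involutions still induces an inner automorphism of $\pi_1M$, and hence acts on $\mathbb Z^2$ as a power of $L$. But $\iota$ acts as $-I$, which is not a power of $L$. □
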